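\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,bm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A trace proof of curious hard Lefschetz for log symplectic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harder proved that if $(X,Y)$ is an snc log symplectic pair of pure weight 2, then the cohomology of $X\setminus Y$ is Hodge--Tate and has the curious hard Lefschetz property. We give a simpler proof. The Hodge--Tate property is the vanishing of the trace of a single commutator, which Hodge symmetry turns into a sum of squares. The argument covers abstract symplectic Hodge rings and good degenerations as well. We also show that a pair has pure weight 2 exactly when $Y$ has a stratum of dimension zero, and we describe all of its curious Lefschetz classes.
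\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the curious hard Lefschetz theorem of Harder \cite{harder} from the fact that a commutator has trace zero. The theorem concerns the following objects.

\begin{defn}
Let $X$ be a smooth connected projective variety of dimension $2d\geq 2$, let $Y\subset X$ be a simple normal crossings divisor, and put $U=X\setminus Y$. A form $\sigma\in \HH^0(X,\Omega^2_X(\log Y))$ is {\em log symplectic} if $\sigma^d$ generates $\Omega_X^{2d}(\log Y)$ at every point. When such a form exists, $(X,Y)$ is an {\em snc log symplectic pair}. The form has {\em pure weight $w$} if its class belongs to the summand $I^{2,w}$ of the Deligne splitting of $\HH^2(U;\CC)$.
\end{defn}

Smooth projective toric varieties of even dimension carry forms of pure weight 2, and so do suitable blow ups of them along symplectic leaves \cite[\S 4.3]{harder}. The result that we reprove is \cite[Theorems 1.4 and 1.7]{harder}.

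\begin{theorem}[Harder; Theorem \ref{thm:main}, Corollary \ref{cor:pairs}]\label{thm:intro}
Suppose that $(X,Y)$ is an snc log symplectic pair of dimension $2d$ whose form $\sigma$ has pure weight $2$.
\begin{enumerate}
\item The cohomology of $U$ is Hodge--Tate: $I^{p,q}(\HH^\ell(U))=0$ whenever $p\neq q$.
\item For all $k\geq 0$ and all $\ell$, the map
\[
\sigma^k: I^{d-k,d-k}(\HH^\ell(U))\longrightarrow I^{d+k,d+k}(\HH^{\ell+2k}(U))
\]
is bijective.
\item There is a rational class $\alpha\in\Gr^W_4\HH^2(U;\QQ)$ such that
\[
\alpha^k:\Gr^W_{2d-2k}\HH^\ell(U;\QQ)\longrightarrow \Gr^W_{2d+2k}\HH^{\ell+2k}(U;\QQ)
\]
is bijective for all $k\geq 0$ and all $\ell$.
\end{enumerate}
\end{theorem}

Statements (1) and (3) together make up the {\em curious hard Lefschetz property}. Hausel and Rodriguez-Villegas \cite{hrv} discovered it for twisted character varieties of rank 2. Mellit \cite{mellit} established it for $\mathrm{GL}_n$, and Lam and Speyer \cite{ls} for a large class of cluster varieties, in both cases by reducing to algebraic tori. Soldatenkov \cite{sold} proved the analogue of (1) for maximally unipotent degenerations of hyperk\"ahler manifolds. These arguments use structure that a general log symplectic pair is not known to have, and the only earlier proof of Theorem \ref{thm:intro} that we know is the original one.

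The heart of the theorem is (1). In \cite{harder} it is reached in three stages. First, Lefschetz isomorphisms between sheaves of logarithmic forms are transported to cohomology \cite[Proposition 3.3, Theorem 3.12]{harder}. Next, they are refined to isomorphisms between the triply indexed spaces $I^{p,q}(\HH^\ell)$ \cite[Lemma 2.9]{harder}. Finally, one takes a counterexample of least degree, normalizes its indices, and combines two of these isomorphisms with Hodge symmetry to produce a counterexample of smaller degree \cite[Theorem 2.21]{harder}.

Our proof of (1) uses no Lefschetz isomorphism, no descent, and no cohomological degree. Let $h^{p,q}$ be the dimension of $I^{p,q}$ in the total cohomology of $U$. Wedge product $L$ with $\sigma$ and contraction $\Lambda$ with $\sigma^{-1}$ satisfy $[L,\Lambda]=p-d$. Since $\sigma$ has type $(2,2)$, the operator $D=p-q$ commutes with $L$. Using $h^{p,q}=h^{q,p}$, we find
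\[
0=\tr\,[L,D\Lambda]=\sum_{p,q}(p-q)(p-d)\,h^{p,q}=\sum_{p>q}(p-q)^2\,h^{p,q},
\]
which is (1). After this only one Hodge index is left, and (2) is the usual symmetry of a representation of $\mathfrak{sl}_2$.

The same argument proves the abstract form of the theorem, for symplectic Hodge rings (Corollary \ref{cor:abstract}). We also add a complement, which is not needed for Theorem \ref{thm:intro}. It shows that the hypothesis can be read off from $Y$, and it identifies the classes $\alpha$.

\begin{proposition}[Proposition \ref{prop:criterion}]\label{prop:intro}
An snc log symplectic pair of dimension $2d$ has a log symplectic form of pure weight $2$ if and only if $2d$ components of $Y$ have a common point. In that case, a class $\alpha$ satisfies Theorem \ref{thm:intro}(3) if and only if $\alpha^d\neq 0$.
\end{proposition}

\begin{remark}
The ingredients are not new. We rely on the same results of Deligne as \cite{harder} does, and the passage from (2) to (3) is the density argument of \cite[Proposition 2.19]{harder}. The relation $[L,\Lambda]=p-d$ is classical; for its use with holomorphic symplectic forms see Fujiki \cite{fujiki} and, on singular varieties, Tighe \cite{tighe}. That the centralizer of $L$ is orthogonal to the image of $[L,-]$ under the trace form is familiar from proofs of the Jacobson--Morozov theorem. Our contribution is to apply this orthogonality to $p-q$ and to recognize the result as a sum of squares. In Proposition \ref{prop:intro}, the necessity of the condition on $Y$ is \cite[Proposition 3.9]{harder}.
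\end{remark}

\subsubsection*{Organization}
Section \ref{sect:rings} contains the linear algebra. In Section \ref{sect:pairs} we construct $\Lambda$ for a log symplectic pair and prove the two results above. The proof of Theorem \ref{thm:intro} consists of Lemma \ref{lem:trace}, Theorem \ref{thm:main}, Lemma \ref{lem:local} and Corollary \ref{cor:pairs}. Section \ref{sect:deg} treats degenerations.

\subsubsection*{Conventions}
We work over $\CC$, and mixed Hodge structures are rational and finite dimensional. A subscript $\CC$ denotes complexification, and $W$ denotes both the weight filtration and its complexification. A closed form and its cohomology class are given the same name.

\section{Hodge rings}\label{sect:rings}

In this section we prove the theorem for any ring with a compatible mixed Hodge structure, assuming that the operator $\Lambda$ is given. Geometry is needed only to supply $\Lambda$.

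\subsection{The Deligne splitting}

\begin{defn}
A {\em Hodge ring} is a finite dimensional graded $\QQ$-algebra $\bm H=\bigoplus_\ell H^\ell$, with a mixed Hodge structure on each $H^\ell$, such that $W_a\cdot W_b\subseteq W_{a+b}$ and $F^a\cdot F^b\subseteq F^{a+b}$ for all $a,b$.
\end{defn}

This is \cite[Definition 2.4]{harder} without its conditions on $H^0$ and on the range of the indices, which we will not need. We regard $\bm H$ as a single mixed Hodge structure, the direct sum of the $H^\ell$. With $e(j)=\max\{j-1,0\}$, its Deligne splitting is
\begin{equation}\label{eq:def}
I^{p,q}=F^p\cap\sum_{j\geq 0}\left(\overline{F^{q-e(j)}}\cap W_{p+q-j}\right)=\bigoplus_\ell I^{p,q}(H^\ell).
\end{equation}
By Deligne's lemma \cite[Lemma-Definition 3.4]{ps},
\begin{equation}\label{eq:split}
F^p=\bigoplus_{r\geq p,\ s}I^{r,s},\qquad W_n=\bigoplus_{r+s\leq n}I^{r,s}.
\end{equation}
Thus $I^{p,q}$ projects isomorphically onto the $(p,q)$ part of the pure Hodge structure $\Gr^W_{p+q}\bm H$. In particular, the numbers $h^{p,q}=\dim I^{p,q}$ satisfy $h^{p,q}=h^{q,p}$. Since $F$, $\overline F$ and $W$ are multiplicative and $e(j)+e(j')\leq e(j+j')$, formula (\ref{eq:def}) gives
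\begin{equation}\label{eq:mult}
I^{p,q}\cdot I^{r,s}\subseteq I^{p+r,q+s}.
\end{equation}
Consequently the projections $\bigoplus_q I^{p,q}\to\Gr_F^p$ and $\bigoplus_{p+q=n}I^{p,q}\to\Gr^W_n$ define isomorphisms of algebras
\begin{equation}\label{eq:ident}
\Gr_F\bm H_\CC\cong\bm H_\CC\cong\Gr^W\bm H_\CC ,
\end{equation}
which we treat as identifications.

\subsection{The trace lemma}

Fix an integer $d\geq 1$.

\begin{defn}\label{defn:dual}
Let $\sigma\in F^2H^2_\CC$, and let $L$ be multiplication by $\sigma$ on $\Gr_F\bm H_\CC$. A {\em dual operator} for $\sigma$ is an endomorphism $\Lambda$ of $\Gr_F\bm H_\CC$ such that, for every $p$, it sends $\Gr_F^p$ to $\Gr_F^{p-2}$ and $[L,\Lambda]$ acts on $\Gr_F^p$ as the scalar $p-d$.
\end{defn}

\begin{lemma}\label{lem:trace}
If some $\sigma\in I^{2,2}(H^2)$ has a dual operator, then $I^{p,q}=0$ for all $p\neq q$.
\end{lemma}

\begin{proof}
Let $D$ act on $I^{p,q}$ as the scalar $p-q$. By (\ref{eq:mult}), $L$ sends $I^{p,q}$ to $I^{p+2,q+2}$, so it commutes with $D$. Hence $D[L,\Lambda]=[L,D\Lambda]$ has trace zero, that is,
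\[
\sum_{p,q}(p-q)(p-d)\,h^{p,q}=0.
\]
As $h^{p,q}=h^{q,p}$, the terms indexed by $(p,q)$ and $(q,p)$ add up to $(p-q)^2h^{p,q}$. Therefore $\sum_{p>q}(p-q)^2h^{p,q}=0$, and $h^{p,q}=h^{q,p}=0$ whenever $p>q$.
\end{proof}

\subsection{Hodge rings of pure weight 2}

\begin{theorem}\label{thm:main}
Let $\bm H$ be a Hodge ring, and suppose that $\sigma\in I^{2,2}(H^2)$ has a dual operator. Then:
\begin{enumerate}
\item $I^{p,q}=0$ for $p\neq q$;
\item $\sigma^k:I^{d-k,d-k}(H^\ell)\to I^{d+k,d+k}(H^{\ell+2k})$ is bijective for all $k\geq0$ and all $\ell$;
\item there is an $\alpha\in\Gr^W_4H^2$ such that $\alpha^k:\Gr^W_{2d-2k}H^\ell\to\Gr^W_{2d+2k}H^{\ell+2k}$ is bijective for all $k\geq 0$ and all $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{lem:trace}. It shows that $\Gr_F^p\bm H_\CC=I^{p,p}=\Gr^W_{2p}\bm H_\CC$ under (\ref{eq:ident}). In (2) and (3) it suffices to prove bijectivity after summing over $\ell$.

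By Definition \ref{defn:dual}, the operators $L$, $[L,\Lambda]$, $\Lambda$ define a representation of $\mathfrak{sl}_2$ in which $I^{p,p}$ is the weight space of weight $p-d$. In any finite dimensional representation of $\mathfrak{sl}_2$, the $k$th power of the raising operator maps the space of weight $-k$ bijectively onto the space of weight $k$ \cite[Chapter IV]{serre}. This is (2).

For $\beta\in\Gr^W_4H^2_\CC$, consider the matrices of the maps $\beta^k:\Gr^W_{2d-2k}\bm H_\CC\to\Gr^W_{2d+2k}\bm H_\CC$ in fixed bases. They are square by (2), and only finitely many are nonempty. The product of their determinants is a polynomial in $\beta$ which is nonzero at $\sigma$, again by (2). It is therefore nonzero at some rational point $\alpha$, which gives (3).
\end{proof}

As in the introduction, (1) and (3) together are called the curious hard Lefschetz property. The rest of this section is not used for log symplectic pairs.

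Following \cite{harder}, we call $\sigma\in F^2H^2_\CC$ a {\em symplectic element} if $\sigma^k:\Gr_F^{d-k}\bm H_\CC\to\Gr_F^{d+k}\bm H_\CC$ is bijective for every $k\geq0$. We recover \cite[Theorem 2.21]{harder}.

\begin{corollary}\label{cor:abstract}
A Hodge ring has the curious hard Lefschetz property if and only if $I^{2,2}(H^2)$ contains a symplectic element.
\end{corollary}

\begin{proof}
Let $\sigma\in I^{2,2}(H^2)$ be symplectic. For $k\geq 0$, bijectivity of $L^{k+2}$ on $\Gr_F^{d-k-2}$ gives
\[
\Gr_F^{d-k}=(\Gr_F^{d-k}\cap\ker L^{k+1})\oplus L\,\Gr_F^{d-k-2}.
\]
This yields the usual Lefschetz decomposition: $\Gr_F\bm H_\CC$ has a basis made of strings $v,Lv,\dots,L^kv$ with $v\in\Gr_F^{d-k}$ and $L^{k+1}v=0$. Put $\Lambda v=0$ and $\Lambda L^jv=j(k-j+1)L^{j-1}v$ for $1\leq j\leq k$. Then $[L,\Lambda]L^jv=(2j-k)L^jv$, so $\Lambda$ is a dual operator and Theorem \ref{thm:main} applies.

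Conversely, if (1) and (3) hold, then (\ref{eq:ident}) identifies $\Gr^W_{2p}\bm H_\CC$ with $\Gr_F^p\bm H_\CC$, and the lift of $\alpha$ to $I^{2,2}(H^2)$ is a symplectic element.
\end{proof}

\begin{remark}
The trace explains why weight 2 is special. If $\sigma\in I^{2,w}(H^2)$ has a dual operator, then $2(p-q)-(2-w)(p-d)$ commutes with $L$. Using this operator in place of $D$ gives
\[
\sum_{p,q}(p-q)^2\,h^{p,q}=(2-w)\sum_{p,q}(p-d)^2\,h^{p,q}.
\]
For a K3 surface, where $w=0$, this reads $8=2\cdot 4$. For the complement of a smooth plane cubic, where $w=1$, it reads $2=1\cdot 2$.
\end{remark}

\section{Log symplectic pairs}\label{sect:pairs}

We now construct a dual operator for every log symplectic form. Throughout, $(X,Y)$ is an snc log symplectic pair of dimension $2d$ with form $\sigma$, and $U=X\setminus Y$.

\subsection{Contraction with the Poisson bivector}

We include the following standard computation for completeness.

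\begin{lemma}\label{lem:local}
Let $\mathscr E$ be a locally free sheaf of rank $2d$ on a complex space, and let $\sigma$ be an everywhere nondegenerate section of $\bigwedge^2\mathscr E$. Put $L=\sigma\wedge(-)$. There are morphisms of sheaves $\Lambda:\bigwedge^p\mathscr E\to\bigwedge^{p-2}\mathscr E$ such that $[L,\Lambda]=p-d$ on $\bigwedge^p\mathscr E$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be contraction with the section of $\bigwedge^2\mathscr E^\vee$ inverse to $\sigma$. In a local frame with $\sigma=\sum_{i=1}^d x_i\wedge y_i$, we have $L=\sum L_i$ and $\Lambda=\sum\Lambda_i$, where $L_i=x_i\wedge y_i\wedge(-)$ and $\Lambda_i=\iota_{y_i^\vee}\iota_{x_i^\vee}$. For $i\neq j$ the operators $L_i$ and $\Lambda_j$ commute. The commutator $[L_i,\Lambda_i]$ multiplies a monomial by $-1$, $0$ or $1$ according as it contains none, one or both of $x_i,y_i$. On a monomial of degree $p$, the sum over $i$ is $p-d$.
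\end{proof}

\subsection{The cohomology of the complement}

We use two theorems of Deligne, which hold for any snc divisor in a smooth projective variety.
\begin{enumerate}
\item[(D1)] Cup product is a morphism of mixed Hodge structures, so $\HH^*(U;\QQ)$ is a Hodge ring \cite[Corollaire 8.2.11]{del3}.
\item[(D2)] The complex $\Omega_X^\bullet(\log Y)$, with its wedge product, computes the ring $\HH^*(U;\CC)$. The subcomplexes $\Omega_X^{\geq p}(\log Y)$ induce the Hodge filtration, and their spectral sequence degenerates at $E_1$ \cite[Th\'eor\`eme 3.2.5, Corollaire 3.2.13]{del2}. In particular, global logarithmic forms are closed, and
\begin{equation}\label{eq:gr}
\Gr_F^p\HH^{p+j}(U;\CC)=\HH^j(X,\Omega_X^p(\log Y)).
\end{equation}
\end{enumerate}

\begin{corollary}\label{cor:pairs}
The class of $\sigma$ has a dual operator. Hence Theorem \ref{thm:intro} holds.
\end{corollary}

\begin{proof}
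Since $\sigma$ is closed, $\sigma\wedge(-)$ is a morphism of complexes which shifts the filtration in (D2) by 2. Under (\ref{eq:gr}), cup product with $\sigma$ is therefore induced by the sheaf map $L$. Take $\mathscr E=\Omega_X^1(\log Y)$ in Lemma \ref{lem:local} and apply the linear functor $\bigoplus_j\HH^j(X,-)$. The relation $[L,\Lambda]=p-d$ is preserved, so we obtain a dual operator. If $\sigma$ has pure weight 2, Theorem \ref{thm:main} now gives Theorem \ref{thm:intro}.
\end{proof}

\subsection{A criterion for pure weight 2}

For the complement announced in the introduction we also need the definition of the weight filtration \cite[\S\S 3.1--3.2]{del2}. The subspace $W_{\ell+m}\HH^\ell(U;\CC)$ is the image of the hypercohomology of the subcomplex $W_m\Omega_X^\bullet(\log Y)$, which is locally spanned by forms with at most $m$ factors $dz_i/z_i$.

\begin{proposition}\label{prop:criterion}
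The following conditions on an snc log symplectic pair are equivalent.
\begin{enumerate}
\item Some log symplectic form on $(X,Y)$ has pure weight $2$.
\item $\HH^*(U;\QQ)$ has the curious hard Lefschetz property.
\item Some point of $X$ lies on $2d$ components of $Y$.
\end{enumerate}
When they hold, every log symplectic form has pure weight $2$, and $\alpha\in\Gr^W_4\HH^2(U;\QQ)$ satisfies Theorem \ref{thm:intro}(3) if and only if $\alpha^d\neq0$.
\end{proposition}

\begin{proof}
By (\ref{eq:gr}) and Hodge symmetry, only types $(p,q)$ with $p,q\leq2$ occur in $\HH^2(U)$, and $F^2\HH^2(U;\CC)=\HH^0(X,\Omega^2_X(\log Y))$. If $\tau$ lies in this space, then $\tau^d/\sigma^d$ is a holomorphic function on $X$, hence constant. Thus $\tau$ is log symplectic as soon as $\tau^d\neq0$.

Theorem \ref{thm:intro} shows that (1) implies (2). If (2) holds, then $\Gr^W_{4d}\HH^{2d}(U)\cong\HH^0(U)\neq0$. Hence $W_{2d-1}\Omega_X^\bullet(\log Y)$ is a proper subcomplex, which is (3).

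Suppose that $Y$ is given by $z_1\cdots z_{2d}=0$ in coordinates centered at a point $x$. The residue
\[
f\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{2d}}{z_{2d}}\longmapsto f(x)
\]
kills differentials of logarithmic forms, and it kills $W_{2d-1}\Omega_X^{2d}(\log Y)$. It therefore induces a functional on $\HH^{2d}(U;\CC)$ which vanishes on $W_{4d-1}$. This functional is nonzero on $\sigma^d$, by nondegeneracy at $x$. Let $\tau$ be the $I^{2,2}$ component of $\sigma$. Then $\sigma-\tau\in W_3$, so $\sigma^d-\tau^d\in W_{4d-1}$, and $\tau^d\neq0$. Hence $\tau$ is log symplectic, and (3) implies (1).

Now assume these conditions. The Hodge--Tate property gives $F^2\HH^2(U;\CC)=I^{2,2}(\HH^2(U))$, so every log symplectic form has pure weight 2. If $\alpha^d\neq0$, then the lift of $\alpha$ to $I^{2,2}$ is a log symplectic form, and Theorem \ref{thm:intro}(2) for this form is Theorem \ref{thm:intro}(3) for $\alpha$. The converse is the case $k=d$, $\ell=0$.
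\end{proof}

\section{Good degenerations}\label{sect:deg}

We end with the other geometric setting of \cite{harder}. Let $\pi:\mathscr X\to\Delta$ be a semistable degeneration of projective manifolds of dimension $2d$, with K\"ahler total space and central fiber $X_0$. Assume that it is {\em good} in the sense of Nagai \cite{nagai}: there is a section $\sigma$ of $\Omega^2_{\mathscr X/\Delta}(\log X_0)$ such that $\sigma^d$ vanishes nowhere. Put $\mathscr E=\Omega^1_{\mathscr X/\Delta}(\log X_0)\otimes\mathscr O_{X_0}$.

The limit mixed Hodge structure $\HH^*(X_\infty;\QQ)$ satisfies (D1) and (D2), with the complex $\bigwedge^\bullet\mathscr E$ on $X_0$ in place of $\Omega_X^\bullet(\log Y)$. These facts are due to Fujisawa \cite{fujisawa} and Steenbrink \cite{steenbrink} respectively; see also \cite[Chapter 11]{ps} and the account in \cite[\S 5.1]{harder}.

\begin{corollary}
If the class of $\sigma$ lies in $I^{2,2}(\HH^2(X_\infty))$, then $\HH^*(X_\infty;\QQ)$ has the curious hard Lefschetz property.
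\end{corollary}

\begin{proof}
Applying $\bigoplus_j\HH^j(X_0,-)$ to Lemma \ref{lem:local} gives a dual operator, exactly as in Corollary \ref{cor:pairs}. Theorem \ref{thm:main} then applies.
\end{proof}

\begin{remark}
The hypothesis holds for good degenerations of irreducible holomorphic symplectic manifolds of type III. There $F^2\HH^2(X_\infty;\CC)$ is a line, and $\Gr^W_4\HH^2(X_\infty;\QQ)$ is nonzero and of type $(2,2)$, so this line equals $I^{2,2}(\HH^2(X_\infty))$.
\end{remark}

\end{document}
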